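\documentclass[a4paper,11pt,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{array}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\db}{\mathrm d}
\newcommand{\du}{\mathrm d_{\mathcal U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{On the Beauville Dimension of Finite Abelian Groups with Mixed Actions}
\author{Claude}
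\date{Autonomous unpublished manuscript}

\begin{abstract}
A Beauville manifold of general type is a rigid quotient of a product of curves of genus at least two by a free action of a finite group.
Ruhland determined which abelian groups occur, and in which smallest dimension, assuming that the action does not permute the factors.
We remove this assumption.
A finite abelian group whose two largest invariant factors are $n_2\mid n_1$ occurs if and only if $n_2\ge5$, $n_2\not\equiv2\pmod 4$, and every prime divisor of $n_1$ divides $n_2$.
We give a closed formula for the smallest dimension and show that every larger dimension occurs as well.
In particular, abelian groups of even order occur, starting in dimension six.
We also obtain existence criteria for all groups of order prime to $6$ and for all nilpotent groups other than $2$-groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}

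A \emph{Beauville manifold of general type} is a quotient
\[
X=(C_1\times\cdots\times C_d)/G
\qquad\text{with}\qquad H^1(X,\Theta_X)=0,
\]
where the $C_j$ are compact complex curves of genus at least two, the finite group $G$ acts freely, and $\Theta_X$ is the tangent sheaf.
The surfaces of this kind were introduced by Catanese \cite{Cat00}, following an example of Beauville \cite{B83}.
Higher dimensions were considered by Carta and Fairbairn \cite{CF22} and by Fallucca, Gleissner and Ruhland \cite{FGR26}.

Every automorphism of such a product is composed of automorphisms of the factors and a permutation of isomorphic factors \cite[Lemma~2.4]{FGR26}.
The action is \emph{unmixed} if all these permutations are trivial, and \emph{mixed} otherwise.
It is \emph{minimal} if $G$ meets each subgroup $1\times\cdots\times\Aut(C_j)\times\cdots\times1$ trivially.
For a minimal action we call $G$ \emph{the group of} $X$.

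\begin{definition}
The \emph{Beauville dimension} $\db(G)$ of a finite group $G$ is the smallest dimension of a Beauville manifold of general type with group $G$.
We put $\db(G)=\infty$ if there is none.
Allowing only unmixed actions defines the \emph{unmixed Beauville dimension} $\du(G)\ge\db(G)$.
\end{definition}

Let $G$ be a non-trivial abelian group, and write
\[
G\cong\Z/n_1\times\cdots\times\Z/n_s,\qquad 1<n_s\mid\cdots\mid n_1,
\]
with $n_2:=1$ if $s=1$.
Let $G_p$ be its Sylow $p$-subgroup, $\rk_p(G)$ the rank of $G_p$, and $\rk(G)=s$.
Bauer, Catanese and Grunewald showed that $\du(G)=2$ exactly when $G\cong(\Z/n)^2$ with $\gcd(n,6)=1$ \cite[Theorem~3.4]{BCG05}.
Ruhland \cite[Theorem~1.4]{Ruh26} proved that $\du(G)$ is finite exactly when $n_1=n_2$ is odd and at least $5$, and that then
\begin{equation}\label{eq:unmixed}
\du(G)=\max\{\rk(G),\rk_3(G)+2\}.
\end{equation}
He also observed that mixed actions produce further groups \cite[Section~6.3]{Ruh26}.
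He realized $\Z/p^2\times\Z/p$ in dimension $2p$ for primes $p\ge5$.
Allowing elliptic factors, he realized every abelian group of odd order with non-cyclic Sylow subgroups.
These constructions do not cover groups of even order, and they come without lower bounds for the dimension.

We determine $\db(G)$ for every finite abelian group.
For a prime $p$ dividing $|G|$, let $p^{\delta_p}$ be the largest power of $p$ dividing $n_1/n_2$.
If $|G|$ is even, let $m$ be the multiplicity of the largest invariant factor of $G_2$.
Define integers $t_p,\ell_p,r_p$ by the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{ll|c|c|c}
 & & t_p & \ell_p & r_p\\ \hline
p\ge5, & \delta_p=0 & 0 & 1 & \rk_p(G)\\
p=3, & \delta_3=0 & 0 & 1 & \rk_3(G)+2\\
p\ge3, & \delta_p\ge1 & 1 & p^{\delta_p} & \rk_p(G)\\ \hline
p=2, & \delta_2=0 & m+1 & 2 & \rk_2(G)+1\\
p=2, & \delta_2=1 & 1 & 4 & \rk_2(G)+1\\
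p=2, & \delta_2\ge2 & 1 & 2^{\delta_2+1} & \rk_2(G)
\end{array}
\]
In the optimal actions constructed below, the prime $p$ uses $r_p$ orbits of factors, and it forces $t_p$ of these orbits to have length $\ell_p$.

\begin{theorem}\label{thm:main}
Let $G$ be a non-trivial finite abelian group.
Then $\db(G)<\infty$ if and only if
\begin{equation}\label{eq:criterion}
n_2\ge5,\qquad n_2\not\equiv2\pmod4,\qquad\text{and every prime divisor of $n_1$ divides $n_2$.}
\end{equation}
In this case, with $p$ running over the prime divisors of $|G|$,
\begin{equation}\label{eq:formula}
\db(G)=\sum_p t_p(\ell_p-1)+\max\Bigl\{\sum_p t_p,\ \max_p r_p\Bigr\},
\end{equation}
and $G$ is the group of a Beauville manifold of general type in every dimension $d\ge\db(G)$.
The action can be chosen unmixed if and only if all $t_p$ vanish.
\end{theorem}

All $t_p$ vanish exactly when $n_1=n_2$ is odd, and then \eqref{eq:formula} becomes \eqref{eq:unmixed}.
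Thus Theorem~\ref{thm:main} contains Ruhland's theorem and shows that mixed actions never lower a finite value of $\du(G)$ for abelian $G$.
Among the new values are
\[
\db(\Z/p^2\times\Z/p)=p+1\quad(p\ge5),
\qquad
\db\bigl((\Z/2^e)^n\bigr)=2n+2\quad(e\ge3,\ n\ge2).
\]

The existence statement extends to two large classes of non-abelian groups.

\begin{theorem}\label{thm:nonabelian}
Let $G$ be a non-trivial finite group.
\begin{enumerate}[(a)]
\item If $\gcd(|G|,6)=1$, then $\db(G)<\infty$ if and only if no non-trivial cyclic Sylow subgroup of $G$ has a normal complement.
\item If $G$ is nilpotent and not a $2$-group, then $\db(G)<\infty$ if and only if
\begin{enumerate}[(i)]
\item no non-trivial Sylow subgroup of $G$ is cyclic;
\item for every involution $g$ there is a $2$-element $x$ such that $\langle g,x\rangle$ maps onto $\Z/4\times\Z/2$;
\item if $G$ is a $3$-group, it has two cyclic subgroups of order $9$ with trivial intersection.
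\end{enumerate}
\end{enumerate}
\end{theorem}

The condition in (a) is the one by which Hiller and Sah \cite{HS86} characterized the holonomy groups of flat manifolds with first Betti number zero.
For an arbitrary finite group we determine all obstructions at the primes $p\ge5$ (Proposition~\ref{prop:large-primes}).
We do not obtain such a list at the primes $2$ and $3$, nor a dimension formula for non-abelian groups.

The paper is organized as follows.
Section~\ref{sec:geometry} describes mixed actions by group-theoretic data.
Sections~\ref{sec:lower} and~\ref{sec:upper} contain the lower bounds and the matching constructions for abelian $p$-groups.
They take three ideas from \cite{Ruh26}: the use of Jamison's covering theorem, the lifting of linear forms from the $p$-torsion subgroup, and the cyclic arrangement of these forms.
Section~\ref{sec:products} proves Theorem~\ref{thm:main}, and Section~\ref{sec:further} gives examples and proves Theorem~\ref{thm:nonabelian}.

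\section{From mixed actions to group theory}\label{sec:geometry}

We attach one group-theoretic datum to each orbit of factors and then express freeness and minimality in terms of these data.
Descriptions of this kind are known for mixed surfaces \cite{Cat00,BCG05} and threefolds \cite{Gle17}.

\subsection{Triangle curves and blocks}

A \emph{generating triple} of a finite group $Q$ is a triple $S=(x,y,z)$ with $xyz=1$ and $\langle x,y\rangle=Q$.
We allow trivial entries.
Its \emph{type} is the triple of orders of its entries, and $S$ is \emph{hyperbolic} if
\[
\frac1{\ord(x)}+\frac1{\ord(y)}+\frac1{\ord(z)}<1.
\]
Its \emph{stabilizer set} $\Sigma_S$ is the union of all conjugates of $\langle x\rangle$, $\langle y\rangle$ and $\langle z\rangle$.

We use the following standard facts, see \cite[Sections~2 and~3]{FGR26}.
If $Q$ acts faithfully on a curve $C$ of genus at least two, then $H^1(C,\Theta_C)^Q=0$ if and only if $C\to C/Q$ is a cover of $\PP^1$ with three branch points.
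These covers are exactly the curves $C_S$ that Riemann's existence theorem attaches to hyperbolic generating triples $S$ of $Q$.
An element of $Q$ has a fixed point on $C_S$ if and only if it lies in $\Sigma_S$.

\begin{definition}
A \emph{block} of a finite group $G$ is a triple $B=(H,K,S)$, where $K\trianglelefteq H\le G$ and $S$ is a generating triple of $Q=H/K$.
Let $\varphi\colon H\to Q$ be the quotient map.
The \emph{index} and the \emph{free set} of $B$ are
\[
k(B):=[G:H],\qquad
F(B):=\{h\in H\mid h\text{ has prime order and }\varphi(h)\notin\Sigma_S\}.
\]
The block is \emph{hyperbolic} if $S$ is.
A family of blocks $B_i=(H_i,K_i,S_i)$, $1\le i\le r$, is a \emph{covering} if every element of prime order in $G$ is conjugate to an element of some $F(B_i)$.
A covering of an abelian group is \emph{minimal} if $\bigcap_{j\ne i}K_j$ is trivial for every $i$ with $k(B_i)=1$.
\end{definition}

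\subsection{From blocks to free actions}

For a hyperbolic block $B$, let $H$ act on $C_S$ through $\varphi$, and consider the coinduced $G$-variety
\[
Y_B:=\{f\colon G\to C_S\mid f(hu)=h\cdot f(u)\text{ for }h\in H,\ u\in G\},
\qquad (g\cdot f)(u):=f(ug).
\]
Evaluation at coset representatives identifies $Y_B$ with $C_S^{k(B)}$.
For abelian $G$ and cyclic $G/H$, coinduction is the construction used in \cite[Section~6.3]{Ruh26}.

\begin{proposition}\label{prop:dictionary}
Let a finite group $G$ act on a product $Y$ of curves of genus at least two.
Then $H^1(Y,\Theta_Y)^G=0$ if and only if $Y$ is equivariantly isomorphic to $Y_{B_1}\times\cdots\times Y_{B_r}$ for hyperbolic blocks $B_i$.
In this case $\dim Y=\sum_ik(B_i)$, and the following hold.
\begin{enumerate}[(a)]
\item The action is free if and only if the $B_i$ form a covering. Then $Y/G$ is a Beauville manifold of general type.
\item The action is unmixed if and only if all indices are $1$.
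\item If $G$ is abelian and the $B_i$ form a minimal covering, then the action is minimal.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose one factor from each orbit of factors, and call these $C_1,\dots,C_r$.
The stabilizer $H_i$ of the factor $C_i$ acts on $C_i$, and the projection $\pi_i\colon Y\to C_i$ is $H_i$-equivariant.
The map $y\mapsto(u\mapsto\pi_i(uy))$ identifies the product of the factors in the $i$-th orbit with the $G$-variety coinduced from $C_i$.

The curves have no non-zero vector fields.
By the K\"unneth formula, $H^1(Y,\Theta_Y)$ is therefore the direct sum of the spaces $H^1(C,\Theta_C)$ over all factors $C$, and $G$ permutes the summands as it permutes the factors.
Hence
\[
H^1(Y,\Theta_Y)^G\cong\bigoplus_{i=1}^rH^1(C_i,\Theta_{C_i})^{H_i}.
\]
This proves the first assertion, and (b) is immediate.

For (a), let $g$ have prime order $p$.
The equations $f(ug)=f(u)$ for a fixed point $f\in Y_B$ split according to the orbits of $\langle g\rangle$ on the cosets $Hu$.
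On an orbit of length $p$ they are solved by $f(hug^j)=h\cdot c$, for any $c\in C_S$.
On a fixed coset $Hu$ we have $ugu^{-1}\in H$, and the equations say that this element fixes $f(u)$.
So $g$ has no fixed point on $Y_B$ if and only if some conjugate of $g$ lies in $F(B)$.
An action is free if and only if no element of prime order has a fixed point, and in that case $H^1(Y/G,\Theta_{Y/G})\cong H^1(Y,\Theta_Y)^G$.
This proves (a).

For (c), suppose that a non-trivial $g\in G$ acts on a single factor only, and that this factor belongs to $Y_{B_i}$.
Then $g\in H_i\cap\bigcap_{j\ne i}K_j$, and $g\notin K_i$ by freeness.
Since $G$ is abelian, $g$ acts on each of the $k(B_i)$ factors of $Y_{B_i}$ by the same non-trivial automorphism.
Thus $k(B_i)=1$, contrary to the minimality of the covering.
\end{proof}

Call an element of prime order \emph{movable} if it lies in the free set of a hyperbolic block.

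\begin{corollary}\label{cor:movable}
A non-trivial finite group $G$ satisfies $\db(G)<\infty$ if and only if all its elements of prime order are movable.
\end{corollary}

\begin{proof}
Conjugates of hyperbolic blocks are hyperbolic blocks, so the condition says that $G$ has a covering by hyperbolic blocks.
It remains to note that if $G$ acts freely on $Y$, then its diagonal action on $Y\times Y$ is minimal.
\end{proof}

\section{Primary obstructions and lower bounds}\label{sec:lower}

In this section and the next, we fix a prime $p$ and an abelian $p$-group, written additively,
\[
P=\langle g_1\rangle\oplus\cdots\oplus\langle g_n\rangle,
\qquad \ord(g_j)=p^{e_j},\qquad e_1\ge\cdots\ge e_n\ge1.
\]
Put $e_2:=0$ if $n=1$, and set $\delta:=e_1-e_2$ and $V:=P[p]\cong\F_p^n$.
The numbers $m,t_p,\ell_p,r_p$ refer to $P$.
For a block $B=(H,K,S)$ of $P$ we always write
\[
Q=H/K\cong\Z/p^a\times\Z/p^b,\qquad a\ge b\ge0.
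\]
A covering of $P$ is a family of blocks whose free sets have union $V\setminus\{0\}$.
Blocks are not assumed to be hyperbolic, and $H$ need not contain $V$.

\subsection{Obstructions from a single block}

\begin{lemma}\label{lem:triples}
Let $B$ be a block with $F(B)\ne\emptyset$.
\begin{enumerate}[(a)]
\item If $p^jQ$ is cyclic, then $p^jQ\subseteq\Sigma_S$. In particular, $b\ge1$ and $p^bQ\subseteq\Sigma_S$.
\item If $a=b$, then $\Sigma_S$ contains exactly three of the $p+1$ lines of $Q[p]$. In particular, $a>b$ if $p=2$.
\item If $p=2$ and $a=b+1$, then exactly one involution of $Q$ lies outside $\Sigma_S$.
\item Some linear form on $V$ has no zero on $F(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The entries of $p^jS$ generate the cyclic $p$-group $p^jQ$, so one of them does.

(b) Any two entries of $S$ form a basis of $(\Z/p^a)^2$.

(c) The triple $2^{b-1}S$ generates $2^{b-1}Q\cong\Z/4\times\Z/2$.
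The elements killed by $2$ form a subgroup of index two, so two entries $x',y'$ have order $4$ and the third entry satisfies $2z'=0$.
As $x'$ and $z'$ generate, $z'\notin\langle x'\rangle$.
Hence $2x'$ and $z'$ are distinct involutions in $\Sigma_S$.
The third involution lies outside $\Sigma_S$ because $F(B)\ne\emptyset$.

(d) Choose a line of $Q[p]\cong\F_p^2$ contained in $\Sigma_S$, and a linear form with this kernel.
Pull it back to $V\cap H$ and extend it to $V$.
\end{proof}

The elements of $p^{e_1-1}P$ impose the strongest restrictions.

\begin{lemma}\label{lem:top}
Suppose that $F(B)$ contains an element $v\in p^{e_1-1}P$.
Then every lift to $H$ of an entry of $S$ has order at most $p^{e_2}$, and
\[
1\le b\le a\le e_2,\qquad k(B)\ge p^{e_1-b}.
\]
In particular, $k(B)\ge p^\delta$, and $k(B)\ge2^{\delta+1}$ if $p=2$.
\end{lemma}

\begin{proof}
Suppose that a lift $h$ has order greater than $p^{e_2}$.
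Then $e_1>e_2$, and $p^{e_2}h$ and $v$ are non-zero elements of the cyclic group $p^{e_2}P$.
As $v$ has order $p$, we get $v\in\langle h\rangle$ and $\varphi(v)\in\Sigma_S$, a contradiction.
This proves the first assertion and $a\le e_2$.

We have $k(B)P\subseteq H$.
If $k(B)<p^{e_1-b}$, then $v\in p^bH$, so $\varphi(v)\in p^bQ\subseteq\Sigma_S$, again a contradiction.
The remaining claims follow from Lemma~\ref{lem:triples}(a) and (b).
\end{proof}

\begin{corollary}\label{cor:obstruction}
If $P$ has a covering, then $p^{e_2}\ge3$.
If it has a covering by hyperbolic blocks, then $p^{e_2}\ge5$.
\end{corollary}

\begin{proof}
Some block is as in Lemma~\ref{lem:top}.
It satisfies $1\le b\le a\le e_2$, with $b<a$ if $p=2$, so $p^{e_2}\ge3$.
If $p^{e_2}=3$, its triple has type $(3,3,3)$.
If $p^{e_2}=4$, then $Q\cong\Z/4\times\Z/2$, and the type is $(4,4,2)$ up to order, by the proof of Lemma~\ref{lem:triples}(c).
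Neither type is hyperbolic.
\end{proof}

\subsection{Dimension bounds}

Let $A\le V$ be a subspace of dimension at least two.
We say that a subset $F\subseteq V$ is
\begin{itemize}
\item \emph{of the first kind} if some linear form vanishing on $A$ has no zero on $F$;
\item \emph{of the second kind} if $F\subseteq\{\lambda=0,\ \mu\ne0\}$ for linear forms $\lambda,\mu$ whose restrictions to $A$ are linearly independent.
\end{itemize}
The next lemma isolates the counting argument of \cite[Proposition~3.3(b)]{Ruh26}.
It rests on Jamison's theorem \cite{Jam77}: if $\F_p^h\setminus\{0\}$ is a union of affine subspaces of dimension $k<h$, then their number is at least $p^{h-k}-1+k(p-1)$.

\begin{lemma}\label{lem:counting}
If $V\setminus\{0\}$ is a union of $r$ sets of the first or second kind, then $r\ge\dim V+p-1$.
\end{lemma}

\begin{proof}
Suppose that $r'$ of the sets are of the first kind, and let $W\supseteq A$ be the common kernel of the corresponding $r'$ forms.
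Then $h:=\dim W\ge\dim V-r'$, and the other $r-r'$ sets cover $W\setminus\{0\}$.
Each corresponding set $\{\lambda=0,\ \mu\ne0\}$ meets $W$ in $p-1$ affine subspaces of dimension $h-2$ that miss the origin.
Therefore
\[
(p-1)(r-r')\ge p^2-1+(h-2)(p-1),
\]
that is, $r-r'\ge h+p-1$.
\end{proof}

From now on assume $e_2\ge1$, and take
\[
A:=V\cap p^{e_2-1}P.
\]
Then $\dim A\ge2$ and $A\supseteq p^{e_1-1}P$, with equality if $\delta=0$.

\begin{lemma}\label{lem:kinds}
Let $(p,\delta)\in\{(3,0),(2,0),(2,1)\}$, and let $B$ be a block.
\begin{enumerate}[(a)]
\item If $k(B)=1$, then $F(B)$ is of the first or second kind.
\item If $p=2$, $k(B)=2^{\delta+1}$, and $F(B)$ meets $2^{e_1-1}P$, then $F(B)$ is of the second kind.
\end{enumerate}
\end{lemma}

\begin{proof}
The empty set is of the first kind, so assume $F(B)\ne\emptyset$.
Pulling back linear forms from $Q[p]$ and extending them to $V$ gives two criteria.
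\begin{enumerate}[(1)]
\item If $H=P$ and $\varphi(A)$ lies in a line contained in $\Sigma_S$, then $F(B)$ is of the first kind.
\item If $\varphi(A\cap H)=Q[p]$ and $\Sigma_S$ contains all lines of $Q[p]$ but one, then $F(B)$ is of the second kind.
\end{enumerate}

(a) We have $\varphi(A)\subseteq p^{e_2-1}Q$.
If the latter group is cyclic, then (1) applies by Lemma~\ref{lem:triples}(a).
Otherwise $e_2\le b\le a\le e_1$.
For $p=3$ this gives $a=b=e_1$ and $\varphi(A)=3^{e_1-1}Q=Q[3]$, so (2) applies by Lemma~\ref{lem:triples}(b).
For $p=2$ we have $a>b$, and hence $a=e_1=b+1$.
Then $\varphi(A)$ contains the line $2^{e_1-1}Q\subseteq\Sigma_S$.
If it equals this line, (1) applies.
If not, (2) applies by Lemma~\ref{lem:triples}(c).

(b) Let $v\in F(B)\cap2^{e_1-1}P$.
Lemma~\ref{lem:top} gives $e_2-1\le b<a\le e_2$, so $a=e_2=b+1$.
By the same lemma, a lift $h\in H$ of an entry of order $2^a$ has order $2^{e_2}$.
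The elements $2^{e_2-1}h$ and $v$ of $A\cap H$ map to involutions inside and outside $\Sigma_S$, respectively.
So $\varphi(A\cap H)=Q[2]$, and (2) applies by Lemma~\ref{lem:triples}(c).
\end{proof}

Combining different primes will require three separate inequalities.

\begin{proposition}\label{prop:lower}
Let $B_1,\dots,B_r$ be a covering of $P$ with indices $k_1,\dots,k_r$, and put $E:=\sum_i(k_i-1)$.
Then
\[
\textup{(L1)}\ \ E\ge t_p(\ell_p-1),\qquad
\textup{(L2)}\ \sum_{k_i>1}k_i\ge t_p\ell_p,\qquad
\textup{(L3)}\ \ E+r\ge t_p(\ell_p-1)+r_p.
\]
\end{proposition}

\begin{proof}
The forms provided by Lemma~\ref{lem:triples}(d) have no common zero in $V\setminus\{0\}$, so $r\ge n$.

\smallskip
\emph{The case $\delta\ge1$.}
Some free set meets $p^{e_1-1}P$, and its block has index at least $\ell_p$ by Lemma~\ref{lem:top}.
This proves (L1) and (L2), and also (L3) unless $(p,\delta)=(2,1)$.
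In that case we need $E+r\ge n+4$, which is clear if $E\ge4$.
If $E=3$, then this block has index $4$ and all others have index $1$.
Lemmas~\ref{lem:kinds} and~\ref{lem:counting} give $r\ge n+1$.

\smallskip
\emph{The case $\delta=0$, $p$ odd.}
Only (L3) for $p=3$ needs proof.
If $E>0$, then $E\ge2$.
If $E=0$, then $r\ge n+2$ by Lemmas~\ref{lem:kinds}(a) and~\ref{lem:counting}.

\smallskip
\emph{The case $\delta=0$, $p=2$.}
Here $A=2^{e_1-1}P$ has dimension $m$.
Let $I$ be the set of all $i$ such that $F(B_i)$ meets $A$.
Then $|I|\ge m$ by Lemma~\ref{lem:triples}(d), and $k_i\ge2$ for $i\in I$ by Lemma~\ref{lem:top}.
If $k_i\ge4$ for some $i\in I$, then $E\ge m+2$ and $\sum_{i\in I}k_i\ge2m+2$, and all three inequalities follow.

Otherwise the sets $F(B_i)$ with $i\in I$ are of the second kind, by Lemma~\ref{lem:kinds}(b).
Lemma~\ref{lem:counting}, applied to the vector space $A$ in place of $V$, gives $|I|\ge m+1$.
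This proves (L1) and (L2), and also (L3) if $E\ge m+2$.
If $E=m+1$, then all blocks outside $I$ have index $1$, and Lemmas~\ref{lem:kinds} and~\ref{lem:counting} give $r\ge n+1$.
\end{proof}

\section{Explicit constructions of coverings}\label{sec:upper}

We now show that one covering attains all three bounds of Proposition~\ref{prop:lower}.
Call a block of $P$ \emph{large} if, for some $a\ge e_2$, its triple has type $(p^a,p^a,p^a)$ when $p$ is odd, and type $(2^a,2^a,2^{a-1})$ when $p=2$.

\begin{proposition}\label{prop:upper}
If $p^{e_2}\ge3$, then $P$ has a minimal covering by $r_p$ large blocks, of which $t_p$ have index $\ell_p$ and the others have index $1$.
\end{proposition}

The proof occupies the rest of this section.

\subsection{Blocks from linear forms}

Let $X_1,\dots,X_n$ be the basis of $V^*$ dual to the basis $v_j:=p^{e_j-1}g_j$ of $V$.
Consider a subgroup
\[
H=\langle h_1\rangle\oplus\cdots\oplus\langle h_n\rangle,
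\qquad h_j=p^{e_j-f_j}g_j,\qquad 1\le f_j\le e_j.
\]
It contains $V$.
For a non-zero form $\lambda=\sum c_jX_j$ with $0\le c_j<p$, define its \emph{level} on $H$ as $a:=\max\{f_j\mid c_j\ne0\}$ and its \emph{leading part} as $\sum_{f_j=a}c_jX_j$.
The homomorphism
\[
L_\lambda\colon H\to\Z/p^a,\qquad h_j\mapsto c_jp^{a-f_j},
\]
where the value is $0$ if $c_j=0$, satisfies $L_\lambda(v)=p^{a-1}\lambda(v)$ for $v\in V$.

\begin{lemma}\label{lem:blocks}
Let $\lambda,\mu$ have levels $a\ge b$ on $H$ and linearly independent leading parts, the latter being automatic if $a>b$.
If $p=2$, assume $a\ge2$.
Then there is a block $B=B_H(\lambda,\mu)$ of $P$ with $K\cap V=\ker\lambda\cap\ker\mu$ and with the following index and free set.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{cl|c|c}
 & & k(B) & F(B)\\ \hline
\textup{(a)} & p\text{ odd},\ a=b & [P:H] & \{\mu\notin\{0,\lambda,-\lambda\}\}\\
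\textup{(b)} & p\text{ odd},\ a>b,\ \text{ or }\ p=2,\ a\ge b+2 & [P:H] & \{\mu\ne0\}\\
\textup{(c)} & p=2,\ a=b+1 & [P:H] & \{\lambda=0,\ \mu\ne0\}\\
\textup{(d)} & p=2,\ a=b & 2\,[P:H] & \{\lambda=0,\ \mu\ne0\}
\end{array}
\]
In every case $F(B)\supseteq\{\lambda=0,\ \mu\ne0\}$, and $B$ is large if $a\ge e_2$.
\end{lemma}

\begin{proof}
Put $\varphi:=(L_\lambda,L_\mu)\colon H\to Q:=\Z/p^a\times\Z/p^b$.
The rows of its matrix modulo $p$ are the two leading parts, so $\varphi$ is surjective.
With respect to the basis $(p^{a-1},0),(0,p^{b-1})$ of $Q[p]$, its restriction to $V$ is $(\lambda,\mu)$.
In cases (a)--(c), take $K:=\ker\varphi$ and
\[
S:=\begin{cases}
\bigl((1,1),(1,-1),(-2,0)\bigr), & p\text{ odd},\\
\bigl((1,0),(1,1),(-2,-1)\bigr), & p=2.
\end{cases}
\]
The type of $S$ is $(p^a,p^a,p^a)$ or $(2^a,2^a,2^{a-1})$, respectively.
In the above basis, the lines of $Q[p]$ contained in $\Sigma_S$ are spanned by $(1,1),(1,-1),(1,0)$ in case (a), by $(1,0)$ in case (b), and by $(1,0),(1,1)$ in case (c).
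This gives the stated free sets.

In case (d), the subgroup $H':=L_\mu^{-1}(2\Z/2^a\Z)$ has index two in $H$, and it contains $V$ because $a\ge2$.
The epimorphism $(L_\lambda,\frac12L_\mu)\colon H'\to\Z/2^a\times\Z/2^{a-1}$ again restricts to $(\lambda,\mu)$ on $V$.
We use it with the triple of case (c).
\end{proof}

Most of our coverings come from a cyclic sequence of forms, as in \cite[Proposition~4.5]{Ruh26}.

\begin{lemma}\label{lem:cycle}
Let $r\ge2$, let $\lambda_1,\dots,\lambda_r$ span $V^*$, and let $\lambda_{r+1}$ be a non-zero multiple of $\lambda_1$.
Suppose that blocks $B_1,\dots,B_r$ satisfy
\[
K_i\cap V=\ker\lambda_i\cap\ker\lambda_{i+1},
\qquad F(B_i)\supseteq\{\lambda_i=0,\ \lambda_{i+1}\ne0\}.
\]
Then $\bigcap_{j\ne i}K_j=0$ for all $i$.
Moreover, every non-zero $v\in V$ at which some $\lambda_j$ vanishes lies in some $F(B_i)$.
\end{lemma}

\begin{proof}
Each form belongs to two consecutive pairs, so all forms vanish on $V\cap\bigcap_{j\ne i}K_j$.
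A subgroup of $P$ meeting $V$ trivially is trivial, which gives the first claim.
For the second, the cyclic sequence of values at $v$ contains both zero and non-zero entries, so some zero is followed by a non-zero entry.
\end{proof}

\subsection{The case \texorpdfstring{$\delta=0$}{delta = 0}}

For odd $p$, consider the basis of $V^*$ given by
\[
\lambda_1=X_1,\qquad\lambda_2=X_2,\qquad
\lambda_j=\begin{cases}X_1+X_2+X_j, & j\text{ odd},\\ X_2+X_j, & j\text{ even}\end{cases}
\qquad(3\le j\le n).
\]
In both sequences below, consecutive forms have linearly independent $(X_1,X_2)$-parts.
So they have level $e_1$ on $P$ and independent leading parts.
The blocks $B_i:=B_P(\lambda_i,\lambda_{i+1})$ are thus large of index $1$, and Lemma~\ref{lem:cycle} gives minimality.

\smallskip
\emph{The primes $p\ge5$.}
Take $r=n$ and $\lambda_{n+1}=2\lambda_1$.
If $v\in V$ lies in no $F(B_i)$, then Lemma~\ref{lem:blocks}(a) gives $\lambda_{i+1}(v)=\varepsilon_i\lambda_i(v)$ with $\varepsilon_i\in\{0,1,-1\}$ for all $i$.
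Hence $(2-\varepsilon_1\cdots\varepsilon_n)\lambda_1(v)=0$.
The first factor is $1$, $2$ or $3$, so $\lambda_1(v)=0$.
Then all $\lambda_i(v)$ vanish, and $v=0$.

\smallskip
\emph{The prime $p=3$.}
Take $r=n+2$ and $\lambda_{n+1}=X_1-X_2$, $\lambda_{n+2}=X_1+X_2$, $\lambda_{n+3}=X_1$.
One of $X_1,X_2,X_1\pm X_2$ vanishes at each point of $V$, so the blocks form a covering by Lemma~\ref{lem:cycle}.

\smallskip
\emph{The prime $p=2$.}
Take for $\lambda_1,\dots,\lambda_{n+1}$ the sequence
\[
X_1,\quad X_1+X_{m+1},\ \dots,\ X_1+X_n,\quad X_1+X_2,\quad X_2,\ \dots,\ X_m,
\]
and put $\lambda_{n+2}=X_1$ and $B_i:=B_P(\lambda_i,\lambda_i+\lambda_{i+1})$.
All $\lambda_i$ have level $e_1\ge2$.
If $\lambda_i$ and $\lambda_{i+1}$ have the same leading part, their sum has smaller level, and $B_i$ has index $1$.
Otherwise Lemma~\ref{lem:blocks}(d) applies, and $B_i$ has index $2$.
The leading part changes exactly $m+1$ times along the cycle.
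One of $X_1,X_2,X_1+X_2$ vanishes at each point, so Lemma~\ref{lem:cycle} shows that these $n+1$ large blocks form a minimal covering.

\subsection{The case \texorpdfstring{$\delta\ge1$}{delta >= 1}}

Put
\[
H_0:=\langle\ell_pg_1,g_2,\dots,g_n\rangle,\qquad B_0:=B_{H_0}(X_2,X_1).
\]
On $H_0$ the form $X_2$ has level $e_2$, while $X_1$ has level $e_2$ for odd $p$ and level $e_2-1\ge1$ for $p=2$.
Thus $B_0$ is a large block of index $\ell_p$, and $F(B_0)$ contains $\langle v_1\rangle\setminus\{0\}$.

\smallskip
\emph{The case $(p,\delta)\ne(2,1)$.}
With $X_{n+1}:=0$, add the $n-1$ large blocks of index $1$
\[
B_j:=B_P(X_1+X_{j+1},X_j),\qquad 2\le j\le n.
\]
Lemma~\ref{lem:blocks}(b) gives $F(B_j)=\{X_j\ne0\}$, so we obtain a covering.
To check minimality, let $v\in V$ lie in all kernels except possibly $K_i$, where $i\ge2$.
The block $B_0$ gives $X_1(v)=X_2(v)=0$, and the blocks $B_j$ give $X_j(v)=0$ for $j\ne i$.
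If $i\ge3$, then $B_{i-1}$ gives $X_i(v)=0$.
Hence $v=0$.

\smallskip
\emph{The case $(p,\delta)=(2,1)$.}
Take $\lambda_1=\lambda_{n+1}=X_1$ and $\lambda_j=X_1+X_j$ for $2\le j\le n$.
All these forms have leading part $X_1$ on $P$, so the $n$ large blocks $B_P(\lambda_i,\lambda_i+\lambda_{i+1})$ have index $1$.
The only point at which no $\lambda_j$ vanishes is $v_1$.
By Lemma~\ref{lem:cycle}, these blocks together with $B_0$ form a minimal covering.
This completes the proof of Proposition~\ref{prop:upper}.\qed

\section{From primary coverings to the main theorem}\label{sec:products}

\subsection{Primary components of blocks}\label{subsec:components}

Let $G=\prod_pG_p$ be a finite nilpotent group.
Its subgroups, their quotients and their generating triples all split into primary components.
A block $B$ of $G$ is therefore the same as a choice of one block $B_p$ of each $G_p$.
Indices and orders of entries multiply, and
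\[
K=\prod_pK_p,\qquad F(B)=\bigcup_pF(B_p).
\]
The last equality holds because a $p$-element lies in $\langle x\rangle$ if and only if it lies in the subgroup generated by the $p$-part of $x$.
Hence a family of blocks covers $G$ if and only if its $p$-components cover $G_p$ for every $p$.

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Necessity.}
Suppose that $G$ acts freely with rigid quotient on a product of $d$ curves of genus at least two.
Proposition~\ref{prop:dictionary} gives a covering by hyperbolic blocks $B_1,\dots,B_r$.
By Corollary~\ref{cor:obstruction}, the $p$-part of $n_2$ is at least $3$ for every $p\mid n_1$.
So every such $p$ divides $n_2$, and $n_2\not\equiv2\pmod4$.
If $n_2$ were $3$ or $4$, then $G$ would be a $p$-group, which the second part of that corollary excludes.
This proves \eqref{eq:criterion}.

\smallskip
\emph{The lower bound.}
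Let $k_{i,p}$ be the index of the $p$-component of $B_i$, so that $d=\sum_i\prod_pk_{i,p}$.
A product of integers greater than one is at least their sum.
Hence (L2) gives
\[
d\ge\sum_p\sum_{k_{i,p}>1}k_{i,p}\ge\sum_pt_p(\ell_p-1)+\sum_pt_p.
\]
We also have $\prod_pk_{i,p}\ge1+\sum_p(k_{i,p}-1)$.
Fix a prime $q$ dividing $|G|$, and apply (L3) at $q$ and (L1) at the other primes.
This gives
\[
d\ge r+\sum_p\sum_i(k_{i,p}-1)\ge\sum_pt_p(\ell_p-1)+r_q.
\]
So $d$ is at least the right-hand side of \eqref{eq:formula}.
If the action is unmixed, then (L2) forces all $t_p$ to vanish.

\smallskip
\emph{The construction.}
Assume \eqref{eq:criterion}, and let $R\ge\max\{\sum_pt_p,\max_pr_p\}$ be any integer.
Proposition~\ref{prop:upper} applies to every $G_p$.
Extend its covering to $R$ blocks by adding copies of the large block of index $1$ given by an epimorphism $G_p\to\Z/\exp(G_p)$ and the triple $(1,1,-2)$.
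The covering remains minimal, because the kernels of any covering have trivial intersection.

Since $R\ge\sum_pt_p$, we can number the blocks so that, for each $i\le R$, at most one prime has an $i$-th block of index greater than $1$.
Let $B_i$ be the block of $G$ whose components are these $i$-th blocks.
Then $B_1,\dots,B_R$ is a covering, and
\[
\sum_{i=1}^Rk(B_i)=R+\sum_pt_p(\ell_p-1).
\]
It is minimal, since all components of a block of index $1$ have index $1$.

All components are large.
So the triple of $B_i$ has type $(N,N,N)$ if $|G|$ is odd and type $(N,N,N/2)$ if $|G|$ is even, for some multiple $N$ of $n_2$.
By \eqref{eq:criterion}, we have $N\ge5$ in the first case and $N\ge8$ in the second.
Thus every $B_i$ is hyperbolic.
Proposition~\ref{prop:dictionary} now yields a Beauville manifold of general type with group $G$ and dimension $R+\sum_pt_p(\ell_p-1)$.
The action is unmixed if all $t_p$ vanish.
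\end{proof}

The lower bound did not use minimality.
Hence \eqref{eq:formula} is also the smallest dimension of any free action of $G$ with rigid quotient on a product of curves of genus at least two.

\section{Small dimensions and non-abelian groups}\label{sec:further}

\subsection{The first mixed examples}

\begin{corollary}
The smallest dimension of a Beauville manifold of general type with a mixed action of an abelian group is $4$.
The smallest dimension for an abelian group of even order is $6$.
\end{corollary}

\begin{proof}
If $|G|$ is even, then \eqref{eq:formula} gives $\db(G)\ge t_2(\ell_2-1)+r_2\ge6$, with equality for $(\Z/8)^2$ and $\Z/16\times\Z/8$.
If $|G|$ is odd, a mixed action has a block of index at least $3$.
A covering has at least $\rk(G)\ge2$ blocks, so the dimension is at least $4$.
The group $\Z/27\times\Z/9$ has $\db=4$ and $t_3=1$, so it attains this bound with a mixed action.
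\end{proof}

For $G=(\Z/8)^2$, the construction is easy to display.
The subgroup $\langle(1,0),(0,2)\rangle$ of index two has the generating triple $\bigl((1,0),(1,2),(-2,-2)\bigr)$ of type $(8,8,4)$.
It defines a curve of genus $9$ on which the involution $(0,4)$ has no fixed point.
Automorphisms of $G$ carry this block to blocks for the other two involutions.
Thus $G$ acts freely, with rigid quotient, on a product of six curves of genus $9$.

\subsection{Nilpotent groups}

We return to multiplicative notation, and write $\Phi$ for the Frattini subgroup.
We use two classical facts \cite[Section~5.4]{Gor80}.
A non-cyclic $p$-group of odd order has more than one subgroup of order $p$.
A non-abelian $2$-group whose abelianization has order $4$ is dihedral, semidihedral or generalized quaternion.

\begin{lemma}\label{lem:pgroups}
Let $P$ be a finite $p$-group and let $g\in P$ have order $p$.
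\begin{enumerate}[(a)]
\item Let $x\in P$ and $U=\langle g,x\rangle$.
Suppose that $p$ is odd and $U$ is not cyclic, or that $p=2$ and $U$ maps onto $\Z/4\times\Z/2$.
Then $S=(x,xg,(x^2g)^{-1})$ is a generating triple of $U$ with non-trivial entries, and $g\notin\Sigma_S$.
\item If $p=2$ and $g$ lies in the free set of a block of $P$, then $\langle g,x\rangle$ maps onto $\Z/4\times\Z/2$ for some $x\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) There is an epimorphism from $U$ onto $(\Z/p)^2$ or $\Z/4\times\Z/2$, respectively, with $x\mapsto(1,0)$ and $g\mapsto(0,1)$.
The element $(0,1)$ is not a multiple of $(1,0)$, $(1,1)$ or $(-2,-1)$.

(b) Since $x$ can be lifted, we may assume that $P=Q$ has a generating triple $S$ with $g\notin\Sigma_S$.
Then $Q$ is not cyclic, for otherwise an entry of $S$ would generate it.

Suppose that $g\in\Phi(Q)$.
Choose $N\trianglelefteq Q$ maximal with $g\notin N$.
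Then $gN$ lies in every non-trivial normal subgroup of $Q/N$, so it is central.
It also lies in $\Phi(Q/N)$, so $Q/N$ is not elementary abelian.
Hence some entry $x$ of $S$ has order at least $4$ modulo $N$, and $\langle g,x\rangle$ has an abelian quotient of exponent at least $4$.
Moreover, $\langle g,x\rangle$ is not cyclic, because $g\notin\langle x\rangle$.
Its abelianization is therefore non-cyclic of exponent at least $4$, as required.

Suppose that $g\notin\Phi(Q)$.
Then $Q=\langle g,x\rangle$ for some $x$, and it suffices to exclude that the abelianization of $Q$ has order $4$.
In that case $Q$ is a four-group, dihedral, semidihedral or generalized quaternion.
In these groups every involution outside $\Phi(Q)$ has a centralizer of order $4$, so the conjugacy class of $g$ is the whole coset $g\Phi(Q)$.
But each of the three non-trivial cosets of $\Phi(Q)$ contains an entry of $S$.
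This contradicts $g\notin\Sigma_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonabelian}(b)]
We apply Corollary~\ref{cor:movable} and Section~\ref{subsec:components}.
Suppose that $\db(G)<\infty$.
Blocks of cyclic $p$-groups have empty free sets, which gives (i), and Lemma~\ref{lem:pgroups}(b) gives (ii).
If $G$ is a $3$-group, every hyperbolic block has an entry of order at least $9$.
In particular, $G$ has an element $u$ of order $9$.
Choose a hyperbolic block with $u^3$ in its free set, and lift an entry of order at least $9$ to $x\in G$.
Then $u^3\notin\langle x\rangle$, which gives (iii).

Conversely, assume (i)--(iii), and let $g$ have prime order $p$.
By (i) and (ii), there is an $x\in G_p$ as in Lemma~\ref{lem:pgroups}(a).
If $p\ge5$, the resulting triple is hyperbolic.
If $G$ is a $3$-group, then (iii) allows us to choose $x$ of order $9$, and the triple is again hyperbolic.
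In the remaining cases $G$ has an element $c$ of prime order different from $p$.
Then $(xc,\,xgc^{-1},\,(x^2g)^{-1})$ is a generating triple of $\langle g,x\rangle\times\langle c\rangle$ whose stabilizer set misses $g$.
Its entries have orders at least $6,6,2$, so it is hyperbolic.
\end{proof}

\subsection{Arbitrary groups at the primes \texorpdfstring{$p\ge5$}{p >= 5}}

Let $O_{p'}(G)$ be the largest normal subgroup of $G$ of order prime to $p$.
We use the theorem of Guralnick and Malle \cite{GM12}: every non-abelian finite simple group other than $\mathcal A_5$ has two generating triples whose stabilizer sets meet trivially.
Such triples are hyperbolic \cite[Proposition~3.2]{BCG05}.

\begin{proposition}\label{prop:large-primes}
Let $p\ge5$ be a prime dividing the order of a finite group $G$, and put $\overline G:=G/O_{p'}(G)$.
All elements of order $p$ are movable, except in the following cases, in which none is.
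\begin{enumerate}[(a)]
\item $p=5$ and $\overline G\cong\mathcal A_5$.
\item $\overline G\cong\Z/p^k\rtimes\Z/e$, and, with $\pi\colon G\to\Z/e$ the projection, one of the following holds:
\begin{itemize}
\item $e\le2$;
\item $e=3$ and all elements of $\pi^{-1}(1)$ have order $3$;
\item $e=4$ and all elements of $\pi^{-1}(2)$ have order $2$.
\end{itemize}
\end{enumerate}
\end{proposition}

\begin{proof}
If the Sylow $p$-subgroups are not cyclic, Lemma~\ref{lem:pgroups}(a) applies to every element of order $p$.
So assume that they are cyclic.
Then in every section of $G$, all subgroups of order $p$ are conjugate.

Call a triple with product one \emph{good} if its entries have order prime to $p$ and generate a group of order divisible by $p$.
The free set of a block $(H,K,S)$ contains an element of order $p$ if and only if $p\nmid|K|$ and $S$ is good.
A hyperbolic good triple lifts to a hyperbolic good triple along any epimorphism whose kernel has order prime to $p$.
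Hence all elements of order $p$ are movable if $G$ contains a hyperbolic good triple, and none is otherwise.
It is enough for $\overline G$ to contain such a triple.

Every minimal normal subgroup of $\overline G$ has order divisible by $p$.
As $\overline G$ contains no $(\Z/p)^2$, there is only one such subgroup $M$, and it is simple.

\smallskip
\emph{The case where $M$ is non-abelian.}
If $M\not\cong\mathcal A_5$, then one of the two triples of Guralnick and Malle is good.
If $M\cong\mathcal A_5$, then $p=5$ and $M$ has trivial centralizer, so $\overline G$ is $\mathfrak S_5$ or $\mathcal A_5$.
The permutations $x=(1\,2\,3\,4)$ and $y=(3\,4\,5)$ generate $\mathfrak S_5$ and give a hyperbolic good triple of type $(4,3,6)$.
A good triple in $\mathcal A_5$ would have entries of order at most $3$.
The corresponding triangle groups are solvable, compare \cite[Proposition~6.1]{Ruh26}, so the triple would generate a group of order $5$ or $10$.
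Its entries would then have order at most $2$ and generate a $2$-group, a contradiction.

\smallskip
\emph{The case $M\cong\Z/p$.}
An automorphism of order prime to $p$ of a cyclic $p$-group is trivial if it fixes the elements of order $p$.
By Burnside's transfer theorem, the centralizer of $M$ thus has a normal $p$-complement.
This complement is trivial, since $O_{p'}(\overline G)=1$.
Hence $\overline G=P\rtimes\Z/e$, where $P$ is a cyclic $p$-group, $e\mid p-1$, and no element outside $P$ centralizes a non-trivial element of $P$.
In particular, all $x\in G$ with $\pi(x)\ne0$ have order prime to $p$.

No entry of a good triple is trivial in $\overline G$, so all three entries have non-zero image under $\pi$.
This is impossible for $e\le2$.
Up to order, the images are $\pm(1,1,1)$ for $e=3$ and $\pm(1,1,2)$ for $e=4$.
Under the conditions in (b), the type is then $(3,3,3)$ or $(4,4,2)$, which is not hyperbolic.

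Suppose that (b) does not hold.
Choose $x\in\pi^{-1}(1)$ arbitrarily if $e\ge5$, choose $x\in\pi^{-1}(1)$ of order greater than $3$ if $e=3$, and choose $x\in\pi^{-1}(2)$ of order greater than $2$ if $e=4$.
Since the image of $x$ does not centralize $P$, some $y\in\pi^{-1}(1)$ does not commute with $x$ in $\overline G$.
Their commutator maps to a non-trivial element of $P$, and $\pi(xy)\ne0$.
So $(x,y,(xy)^{-1})$ is good.
In the three cases, the orders of its entries are at least $(5,5,3)$, $(6,3,3)$ and $(4,4,4)$, so it is hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonabelian}(a)]
If $\gcd(|G|,6)=1$, the only possible exception in Proposition~\ref{prop:large-primes} is (b) with $e=1$.
It says that a Sylow $p$-subgroup is cyclic and has a normal complement.
Corollary~\ref{cor:movable} completes the proof.
\end{proof}

\end{document}
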